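# Hadwiger's theorem in hyperbolic space from one kinematic integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Knoerr's theorem that every continuous $\mathrm{SO}^+(1,n)$-invariant valuation on hyperbolic polytopes is a linear combination of the intrinsic volumes. For such a valuation $\mu$ that is also simple, we show directly that $\int\mu(P\cap gQ)\,dg=\operatorname{vol}(P)\,\mu(Q)$. The left side is symmetric in $P$ and $Q$, so $\mu$ is a multiple of volume. The same proof works in Euclidean space and on the sphere.

## 1. Introduction

A *polytope* in $\mathbb H^n$ is the convex hull of a nonempty finite set. A real function $\mu$ on polytopes is a *valuation* if
$$\mu(P)+\mu(Q)=\mu(P\cup Q)+\mu(P\cap Q)$$
whenever $P$, $Q$ and $P\cup Q$ are polytopes. We put $\mu(\emptyset)=0$. A valuation is *simple* if it vanishes on polytopes of dimension less than $n$. Continuity refers to the Hausdorff metric. Let $G$ be the isometry group of $\mathbb H^n$, and let $G^+=\mathrm{SO}^+(1,n)$ be its orientation-preserving subgroup. The intrinsic volumes $V_0,\dots,V_n$ are recalled in Section 4.

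**Theorem A.** *Every continuous $G^+$-invariant valuation on the polytopes of $\mathbb H^n$ is a linear combination of $V_0,\dots,V_n$.*

As usual, this reduces quickly to the simple case.

**Theorem B.** *For $n\ge1$, every simple continuous $G^+$-invariant valuation on the polytopes of $\mathbb H^n$ is a multiple of volume.*

### Previous results

The Euclidean theorem for convex bodies is due to Hadwiger [3], with a shorter proof by Klain [4]. Klain [5] treated the hyperbolic plane.

Theorems A and B are due to Knoerr [9]. That proof smooths the valuation locally over $\mathrm{PGL}(n+1,\mathbb R)$ and differentiates it using the theory of affine smooth valuations from [8]. It then applies a vanishing theorem for measurable Euclidean valuations from [7], and finally identifies an invariant distribution on a homogeneous space.

Fu [2, Theorem 1.2] obtained the hyperbolic classification under stronger hypotheses: the valuation is defined and continuous on all compact convex sets, and is invariant under all of $G$. The introduction of [2] describes the method as reflection averaging and simplex estimates. That paper also treats monotone valuations.

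The spherical theorem was proved by Knoerr [8] and by Wang and Wu [14]. Lotz [10, 11] gave short elementary proofs, which average a signed subdivision over the whole sphere and so depend on its compactness.

### What is new

Our contribution is a simpler proof of Theorems A and B, with exactly the hypotheses of [9]. For $\mu$ as in Theorem B, we prove the kinematic formula
$$\int_G\mu(P\cap gQ)\,dg=\operatorname{vol}(P)\,\mu(Q) \tag{K}$$
by counting how a segment enters and leaves $P$. Theorem B follows on exchanging $P$ and $Q$. This reverses the usual order, in which kinematic formulas are deduced from Hadwiger's theorem.

The proof uses no smoothing, derivatives or distributions, and no Euclidean or spherical classification theorem. Since (K) is an exact identity, no simplex estimate or limiting argument is needed after the averaging. Beyond elementary geometry, we use only the basic properties of Haar measure.

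Several ingredients are borrowed. The two lemmas of Section 2 are classical. Cancelling a facet term by reflection in that facet is the device of Lotz [10, Theorem 3.8], building on Wang and Wu [14]. For a spherical simplex, our identity (2) is the signed subdivision used there. The final exchange of $P$ and $Q$ resembles the Fubini proof of the uniqueness of Haar measure, and Shapiro's solution of Cauchy's equation [13]. The new step is to truncate (2) by a second, moving polytope. This makes the integrals finite without compactness, and it makes the result symmetric.

## 2. Preliminaries

In the Beltrami–Klein model, hyperbolic polytopes are the Euclidean polytopes contained in the open unit ball, with the usual Hausdorff topology. In particular, they can be triangulated and cut by hyperplanes, and $\operatorname{conv}(x_1,\dots,x_m)$ depends continuously on $x_1,\dots,x_m$.

The group $G$ is generated by reflections. These have order two, so the modular function of $G$ is trivial. Hence its Haar measure $dg$ is invariant under left and right translations and under $g\mapsto g^{-1}$. The image of $dg$ under $g\mapsto gq$ is an invariant Radon measure on $\mathbb H^n$ that does not depend on the point $q$. It is therefore a multiple of volume, and we normalize $dg$ so that
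$$\int_G \mathbf 1_A(gq)\,dg=\operatorname{vol}(A) \tag{1}$$
for all $q\in\mathbb H^n$ and all Borel sets $A$. See [1, Chapter 2] for these facts on invariant measures.

**Lemma 1.** *Let $\mu$ be a simple valuation, and let $P_1,\dots,P_k$ be polytopes contained in a polytope $R$. If $\sum_i a_i\mathbf 1_{P_i}=0$ almost everywhere, then $\sum_i a_i\mu(P_i)=0$.*

*Proof.* Discard the $P_i$ of dimension less than $n$. The facet hyperplanes of the others cut $R$ into $n$-dimensional cells $C$. Since $\mu$ is simple, $\mu(P)=\mu(P\cap H^+)+\mu(P\cap H^-)$ for the two closed sides $H^\pm$ of any hyperplane. Repeated cutting gives $\mu(P_i)=\sum_{C\subset P_i}\mu(C)$. Hence
$$\sum_i a_i\mu(P_i)=\sum_C\mu(C)\sum_{i:\,C\subset P_i}a_i .$$
The inner sum is the value of $\sum_i a_i\mathbf 1_{P_i}$ on the interior of $C$, which is zero. ∎

The next lemma is the classical incentre dissection; see [12] and [6, Proposition 8.3.1].

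**Lemma 2.** *A simple $G^+$-invariant valuation $\mu$ is $G$-invariant.*

*Proof.* Fix $\rho\in G\setminus G^+$ and put $\nu(P)=\mu(P)-\mu(\rho P)$. This is a simple valuation. For every reflection $\sigma$ we have $\nu(\sigma P)=-\nu(P)$, because $\sigma\rho^{-1}$ and $\rho\sigma$ lie in $G^+$. By triangulation and Lemma 1, it suffices to show that $\nu(\Delta)=0$ for every $n$-simplex $\Delta$.

Work in the hyperboloid model. Let $v_0,\dots,v_n$ be the vertices of $\Delta$, let $F_i$ be the facet opposite $v_i$, and let $u_i$ be its inward unit normal. Let $c\in\Delta$ be the point proportional to $\sum_i v_i/\langle u_i,v_i\rangle$. Then $\langle u_i,c\rangle$ does not depend on $i$, so $c$ is equidistant from the facet hyperplanes. Thus $c$ is the centre of a ball in $\Delta$ that touches each $F_i$ at a point $c_i$.

Coning from $c$, and then from $c_i$ within each $F_i$, dissects $\Delta$ into the simplices
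$$T_{ij}=\operatorname{conv}\bigl(\{c,c_i\}\cup(F_i\cap F_j)\bigr),\qquad i\ne j .$$
The reflection in $(u_i-u_j)^\perp$ fixes $c$ and $F_i\cap F_j$. It exchanges $u_i$ with $u_j$, hence $c_i$ with $c_j$, and hence $T_{ij}$ with $T_{ji}$. So $\nu(T_{ij})+\nu(T_{ji})=0$, and Lemma 1 gives $\nu(\Delta)=0$. ∎

## 3. Proof of Theorem B

Let $\mu$ be simple, continuous and $G^+$-invariant. By Lemma 2 it is $G$-invariant. Fix $n$-dimensional polytopes $P$ and $Q$, and a point $q\in Q$.

**Step 1: entering and leaving $P$.** Let $F$ be a facet of $P$, with hyperplane $H_F$. For $x\notin H_F$, put $s_F(x)=-1$ if $x$ is on the same side of $H_F$ as $P$, and $s_F(x)=+1$ otherwise. Define the *shadow* of $F$ from $x$ by
$$S_F(x)=\{y\in\mathbb H^n:\ [x,y]\cap F\neq\emptyset\}.$$
It is an intersection of finitely many closed half-spaces. One is bounded by $H_F$, and the others by the hyperplanes joining $x$ to the facets of $F$.

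Suppose that $x$ lies on none of the hyperplanes $H_F$. For almost every $y$, the segment from $x$ to $y$ meets $\partial P$ only by crossing facets at relatively interior points. A crossing of $F$ enters $P$ if $s_F(x)=+1$, and leaves $P$ if $s_F(x)=-1$. Therefore
$$\mathbf 1_P(y)=\mathbf 1_P(x)+\sum_F s_F(x)\,\mathbf 1_{S_F(x)}(y)\qquad\text{for almost every }y. \tag{2}$$

Take $x=gq$, multiply (2) by $\mathbf 1_{gQ}(y)$, and apply Lemma 1 with $R=gQ$. Since $\mu(gQ)=\mu(Q)$, we obtain
$$\mu(P\cap gQ)=\mathbf 1_P(gq)\,\mu(Q)+\sum_F e_F(g), \tag{3}$$
where
$$e_F(g)=s_F(gq)\,\mu\bigl(gQ\cap S_F(gq)\bigr).$$
This holds whenever $gq$ lies on no $H_F$, and so, by (1), for almost every $g$. We set $e_F(g)=0$ when $gq\in H_F$.

**Step 2: each $e_F$ is integrable.** For $gq\notin H_F$, write $R_g=gQ\cap S_F(gq)$. This is an intersection of a fixed number of half-spaces, each depending continuously on $g$.

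*Measurability.* The set $U$ of those $g$ for which $gq\notin H_F$ and $R_g$ has interior points is open. If $g_k\to g\in U$, then every interior point of $R_g$ eventually lies in $R_{g_k}$, and every accumulation point of a sequence $y_k\in R_{g_k}$ lies in $R_g$. Hence $R_{g_k}\to R_g$. So $e_F$ is continuous on $U$. It vanishes outside $U$ because $\mu$ is simple.

*Boundedness.* The number of vertices of $R_g$ is at most some $m$ independent of $g$, and $g^{-1}R_g\subset Q$. So $|e_F|$ is at most the maximum of the continuous function $|\mu(\operatorname{conv}(x_1,\dots,x_m))|$ on the compact set $Q^m$.

*Support.* If $y\in R_g$, then the segment $[gq,y]\subset gQ$ meets $F$. So $e_F(g)=0$ unless $gq$ is within distance $\operatorname{diam}Q$ of $F$. By (1), these $g$ form a set of finite measure.

**Step 3: each $e_F$ has integral zero.** Let $\sigma$ be the reflection in $H_F$. It fixes $F$ pointwise and exchanges the two sides of $H_F$. Thus $S_F(\sigma x)=\sigma S_F(x)$ and $s_F(\sigma x)=-s_F(x)$. Since $\mu$ is $\sigma$-invariant,
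$$e_F(\sigma g)=-e_F(g).$$
Left invariance of $dg$ gives $\int_G e_F\,dg=0$. Integrating (3) and using (1) proves (K).

**Step 4: symmetry.** We have $\mu(P\cap gQ)=\mu(Q\cap g^{-1}P)$, and $dg$ is invariant under inversion. So the left side of (K) is symmetric in $P$ and $Q$, and
$$\operatorname{vol}(P)\,\mu(Q)=\operatorname{vol}(Q)\,\mu(P).$$
Fix $Q$ and put $a=\mu(Q)/\operatorname{vol}(Q)$. Then $\mu(P)=a\operatorname{vol}(P)$ for every $n$-dimensional polytope $P$. On lower-dimensional polytopes both sides vanish. ∎

## 4. Proof of Theorem A

The intrinsic volumes of a polytope $P$ are
$$V_j(P)=\sum_{F\text{ a }j\text{-face of }P}\gamma(F,P)\operatorname{vol}_j(F),\qquad 0\le j\le n .$$
Here $\gamma(F,P)$ is the external angle of $P$ at $F$, as a fraction of the full angle, and $\gamma(P,P)=1$. We need only the following standard property.

> **(V)** $V_j$ is a continuous $G$-invariant valuation that equals $\operatorname{vol}_j$ on polytopes of dimension at most $j$.

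For completeness we recall why it holds. Invariance and the last assertion are immediate from the definition. Let $P_r$ be the closed $r$-neighbourhood of $P$. Sorting its points by the smallest face containing their nearest point in $P$, and using normal coordinates about that face, gives Steiner's formula
$$\operatorname{vol}(P_r)=V_n(P)+\sum_{j=0}^{n-1}V_j(P)\,|\mathbb S^{n-1-j}|\int_0^r\cosh^j t\,\sinh^{n-1-j}t\,dt .$$
The $n+1$ coefficient functions of $r$ have distinct orders of vanishing at $0$, so they are linearly independent. Hence each $V_j$ is a linear combination of finitely many functionals $P\mapsto\operatorname{vol}(P_r)$ with $r>0$.

These functionals are continuous, because $P_{r-\varepsilon}\subset Q_r\subset P_{r+\varepsilon}$ when $P$ and $Q$ are within Hausdorff distance $\varepsilon<r$. They are also valuations. Indeed, if $P\cup Q$ is convex, then a ball that meets both $P$ and $Q$ meets $P\cap Q$. So $(P\cap Q)_r=P_r\cap Q_r$, while $(P\cup Q)_r=P_r\cup Q_r$ always holds. This proves (V).

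*Proof of Theorem A.* Let $\mu$ be a continuous $G^+$-invariant valuation that vanishes on polytopes of dimension less than $j$. For $j=0$ this is no restriction. On a fixed $j$-plane $\mathbb H^j\subset\mathbb H^n$, the valuation $\mu$ is simple, continuous and $\mathrm{SO}^+(1,j)$-invariant. So it equals $a_j\operatorname{vol}_j$ there for some $a_j\in\mathbb R$. This is Theorem B if $j\ge1$, and is trivial if $j=0$.

The group $G^+$ is transitive on $j$-planes. By (V), $\mu-a_jV_j$ is therefore a continuous $G^+$-invariant valuation that vanishes on all polytopes of dimension at most $j$. Starting from an arbitrary $\mu$ and applying this step for $j=0,1,\dots,n$ in turn gives $\mu=\sum_{j=0}^n a_jV_j$. ∎

## 5. Remarks

**Other normalizations.** The last proof applies to any family satisfying (V) up to nonzero factors. One such family consists of the Euler characteristic and the hyperbolic quermassintegrals, suitably indexed. So Theorem A does not depend on which of these families is called the intrinsic volumes.

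**Weaker regularity.** Continuity of $\mu$ was used only in Step 2. Theorems A and B therefore remain true if $\mu$ is merely Borel measurable and, for each polytope $Q$ and each $m$, bounded on the polytopes in $Q$ with at most $m$ vertices.

**Euclidean space and the sphere.** The proof applies in $\mathbb R^n$, with the usual incentre in Lemma 2 and with $1$ and $t$ in place of $\cosh t$ and $\sinh t$. Since polytopes are dense among convex bodies, it also proves Hadwiger's original theorem.

It applies as well to polytopes of $\mathbb S^n$ that lie in open hemispheres. One uses the Euclidean inner product in Lemma 2, and $\cos t$, $\sin t$ and $r<\pi/2$ in Steiner's formula. The segment $[x,y]$ is the shorter arc. It is undefined only for $y=-x$, and in Step 1 that point never belongs to $gQ$.
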